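\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fS{\mathfrak{S}}
\newcommand\md{\textup{-mod}}
\newcommand\Fcat{\mathcal{F}}
\newcommand\Hcat{\mathcal{H}}
\newcommand\go{\mathsf{I}}
\newcommand\ad{\mathsf{J}}
\newcommand\ve{\varepsilon}
\newcommand\ip[1]{\langle #1 \rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\tr}{tr}

\newcommand\mergemor{\begin{tikzpicture}[baseline=-0.5ex]
  \draw (-0.2,-0.2) -- (0,0) -- (0.2,-0.2); \draw (0,0) -- (0,0.2);\end{tikzpicture}}
\newcommand\capmor{\begin{tikzpicture}[baseline=-0.5ex]
  \draw (-0.15,-0.15) -- (-0.15,0) arc(180:0:0.15) -- (0.15,-0.15);\end{tikzpicture}}
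\newcommand\cupmor{\begin{tikzpicture}[baseline=-0.5ex]
  \draw (-0.15,0.15) -- (-0.15,0) arc(180:360:0.15) -- (0.15,0.15);\end{tikzpicture}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A Casimir argument for the diagrammatics of $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Gandhi, Savage, and Zainoulline constructed a monoidal functor from a category of trivalent diagrams to the category of modules over the Lie algebra of type $F_4$.  We give a short algebraic proof that this functor exists, is full, and is essentially surjective on the additive Karoubi envelope.  The last two properties both follow from one formula for the Casimir operator.
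\end{abstract}

\maketitle

\section{Introduction}

Every invariant tensor on the natural module of an orthogonal group can be assembled from the bilinear form.  In categorical terms, the functor from the Brauer category to the category of modules is full \cite{LZ15}.  In type $G_2$ one needs a trilinear form as well, and the resulting calculus of trivalent diagrams was worked out by Kuperberg \cite{Kup96}.  Trivalent diagrams for type $F_4$ were studied by Cvitanovi\'c \cite[Ch.~19]{Cvi08} and Thurston \cite{Thu04}.

Let $\fg$ be the complex simple Lie algebra of type $F_4$, let $V$ be its $26$-dimensional simple module, and let $\fg\md$ be the category of finite-dimensional $\fg$-modules.  Gandhi, Savage, and Zainoulline \cite{GSZ} define a diagrammatic category $\Fcat = \Fcat_{7/3,26}$, generated by one object $\go$.  Their main result \cite[Th.~5.1, Prop.~5.2, Th.~5.3, Prop.~5.5]{GSZ} is that the Albert algebra yields a full monoidal functor
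\[
    \Phi \colon \Fcat \to \fg\md, \qquad \go \mapsto V,
\]
whose extension to the additive Karoubi envelope $\Kar(\Fcat)$ is full and essentially surjective.  They obtain fullness from the Doplicher--Roberts duality theorem for compact groups \cite{DR89}.  They then read off the dimensions of two morphism spaces from tables, and show that these dimensions force the defining relations of $\Fcat$.  The duality theorem can be replaced by a theorem of Schrijver \cite{Sch08}, which rests on the Stone--Weierstrass theorem, Haar measure, and the invariant theory of the general linear group.  A quantum version of $\Phi$ is given in \cite{SW}.

The purpose of this paper is to prove the whole result directly (Theorems~\ref{exists}, \ref{full}, and~\ref{onto}).  We use no duality theorem, no analysis, no tables, and no prior invariant theory.  The only inputs are the basic properties of the Albert algebra listed in Section~\ref{sec:functor} and elementary highest weight theory.

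The idea is as follows.  The Casimir operator $C$ can be written with diagrams, and so can an object $\ad$ corresponding to the adjoint module.  Give $\go$ degree $3$ and $\ad$ degree $5$.  We show (Proposition~\ref{key}) that, on any nonempty tensor product of copies of $\go$ and $\ad$,
\begin{equation} \label{idea}
    C = \left(\begin{array}{c} \text{an invertible combination} \\ \text{of permutations} \end{array}\right)
    + \left(\begin{array}{c} \text{morphisms factoring through} \\ \text{products of smaller degree} \end{array}\right).
\end{equation}
An invariant tensor is killed by $C$, so it comes from invariant tensors of smaller degree.  Fullness follows by induction.

The same induction shows that $C$ satisfies a polynomial equation in $\Fcat$, and its spectral idempotents then produce all simple modules.  This supplies a step that is not addressed in the proof of \cite[Prop.~5.5]{GSZ}.  It is shown there that each simple module is a summand of a tensor power of $V$, but one must also lift the projection to an idempotent of $\Fcat$.  Fullness alone does not do this, since the morphism spaces of $\Fcat$ are not known to be finite dimensional.  Indeed, the idempotent for the second fundamental module is only described as expected in \cite[\S6]{GSZ}.

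Several ingredients are not new.  Loop reductions of the kind in Lemma~\ref{square}, and the projection onto the adjoint module, appear in \cite{Cvi08,Thu04,GSZ}.  The operators $D_{a,b}$ below are the classical inner derivations of a Jordan algebra.  Lemma~\ref{nomap} is noted in \cite[Rem.~6.7]{GSZ}, and our proof of it is a standard argument from \cite{PRV67}.  The use of \eqref{idea} is in the spirit of Weyl's use of the Capelli identity \cite{Wey39}; the Brauer algebra analogue of the formula is well known \cite{Naz96}.  Iltyakov \cite{Ilt98} studied polynomial invariants of $F_4$ by means of Laplace operators.  We have not found \eqref{idea}, or this way of proving the theorem, in the literature.

\section{The diagrammatic category} \label{sec:defin}

All categories are $\C$-linear, and $\one$ denotes the unit object.  We start from the strict symmetric monoidal category generated by an object $\go$ and morphisms
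\[
    \mergemor \colon \go \otimes \go \to \go, \qquad
    \capmor \colon \go \otimes \go \to \one, \qquad
    \cupmor \colon \one \to \go \otimes \go,
\]
where the cap is symmetric, and the cap and cup satisfy the zigzag identities.  Our computations are easier to check as formulas than as pictures, so we use abstract index notation:
\[
    ab = \mergemor\,(a \otimes b), \qquad
    \ip{a,b} = \tfrac16\, \capmor\,(a \otimes b), \qquad
    \textstyle\sum_i \ve_i \otimes \ve_i = 6\, \cupmor .
\]
Here the letters $a,b,\dotsc$ name input strands, and a multilinear formula denotes the corresponding linear combination of string diagrams.  A repeated letter indicates symmetrization over the inputs it occupies.  The zigzag identities read $\sum_i \ip{\ve_i,a}\ve_i = a$, so one computes with the $\ve_i$ as with an orthonormal basis.

An \emph{operator} is a formula with one distinguished input and one output; it may involve further letters.  Operators have transposes with respect to $\ip{\ ,\ }$, and traces $\tr Y = \sum_i \ip{\ve_i, Y\ve_i}$.  The trace is cyclic and invariant under transposition.  We will use the operators
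\[
    L_a \colon x \mapsto ax, \qquad E_{a,b} \colon x \mapsto \ip{b,x}a .
\]
Thus $\tr(E_{a,b}Y) = \ip{b,Ya}$, and $\tr(L_a L_b \dotsm)$ is a polygon with legs $a,b,\dotsc$.

\begin{defin} \label{Fdef}
    Let $\Hcat$ be the category obtained by requiring $\ip{ab,c}$ to be symmetric in $a,b,c$, and imposing the relations
    \begin{gather} \label{small}
        \tr 1_\go = 26, \qquad \tr L_a = 0, \qquad \tr(L_aL_b) = 14\ip{a,b},
        \\ \label{CH}
        a(bc) + b(ca) + c(ab) = \ip{b,c}a + \ip{c,a}b + \ip{a,b}c .
    \end{gather}
    Let $\Fcat$ be the quotient of $\Hcat$ by the square and pentagon relations
    \begin{gather} \label{sq}
        \tr(L_aL_bL_cL_d) = 5\big( \ip{a,b}\ip{c,d} + \ip{a,d}\ip{b,c} + \ip{ab,cd} + \ip{ad,bc} \big) - 9\ip{a,c}\ip{b,d},
        \\ \label{pent}
        \tr(L_aL_bL_cL_dL_e) = \sum_{\mathrm{cyc}} \Big( -2\ip{ab,c(de)} - \tfrac74 \ip{a,b}\ip{cd,e} + \tfrac94 \ip{a,c}\ip{bd,e} \Big),
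    \end{gather}
    where the sum is over the five cyclic permutations of $(a,b,c,d,e)$.
\end{defin}

\begin{rem}
    This is the category $\Fcat_{7/3,26}$ of \cite[Defs.~2.1, 2.5]{GSZ}.  The relations are written there in terms of the cap $6\ip{\ ,\ }$.  The coefficient $14$ in \eqref{small} is then $\frac73$, the coefficient in \eqref{CH} is $\frac16$, those in \eqref{sq} are $\frac5{36}, \frac56, -\frac14$, and those in \eqref{pent} are $-\frac13, -\frac7{144}, \frac1{16}$.
\end{rem}

Each $L_a$ is its own transpose, and \eqref{small} gives $\sum_i \ve_i^2 = 0$ and $\sum_i \ve_i(\ve_i a) = 14a$.  Define
\[
    D_{a,b} = [L_a,L_b] + 2(E_{a,b} - E_{b,a}).
\]
Viewing \eqref{CH} as an identity of operators applied to $c$, we obtain
\begin{align} \label{La2}
    2L_a^2 &= \ip{a,a} + 2E_{a,a} - L_{a^2},
    \\ \label{LaLb}
    2L_aL_b &= D_{a,b} + \ip{a,b} - E_{a,b} + 3E_{b,a} - L_{ab}.
\end{align}

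\section{Loop relations} \label{sec:loops}

In this section we work in $\Hcat$.  We show that the square relation already holds there, and we translate the pentagon relation into a statement about derivations.

\begin{lem} \label{square}
    We have $\tr(L_aL_bL_c) = -6\ip{ab,c}$, and \eqref{sq} holds.
\end{lem}

\begin{proof}
    The triangle is symmetric in $a,b,c$, and \eqref{La2} gives $2\tr(L_a^2L_c) = (2-14)\ip{a^2,c}$.  This proves the first claim.  Using it and \eqref{La2} again,
    \[
        \tr(L_a^2L_cL_d) = 7\ip{a,a}\ip{c,d} + \ip{ac,ad} + 3\ip{a^2,cd}.
    \]
    At $b=a$, the difference of the two sides of \eqref{sq} is therefore
    \[
        2\ip{a,a}\ip{c,d} + 4\ip{a,c}\ip{a,d} - 4\ip{ac,ad} - 2\ip{a^2,cd},
    \]
    which vanishes by \eqref{La2}.  The difference is cyclically invariant, so it is alternating.  Since a $4$-cycle is an odd permutation, it is zero.
\end{proof}

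Let $R(a,b,c,d,e)$ be the left-hand side of \eqref{pent} minus the right-hand side.  It is invariant under rotations and reflections of the pentagon.

\begin{lem} \label{alternating}
    The form $R$ is alternating.
\end{lem}

\begin{proof}
    We first show that $R(a,a,c,c,e)=0$.  Put
    \begin{gather*}
        u = \ip{a,a}c^2 + \ip{c,c}a^2, \qquad v = \ip{a,c^2}a + \ip{c,a^2}c, \qquad w = \ip{a,c}ac, \qquad z = a^2c^2,
        \\
        r = a(ac^2) + c(ca^2), \qquad r' = a(c(ca)) + c(a(ac)).
    \end{gather*}
    By \eqref{La2}, we have $2r = u+2v-2z$ and $2r' = u+4w-r$.  Expanding both squares by \eqref{La2}, and using \eqref{small} and Lemma~\ref{square}, gives
    \[
        4\tr(L_a^2L_c^2L_e) = \ip{-12u + 4w - 2r - 6z,\, e}.
    \]
    The three cyclic sums in \eqref{pent}, without their coefficients, are the pairings of $e$ with $r+r'+z$, $u+v+w$, and $v+3w$, respectively.  So $4R(a,a,c,c,e)$ is the pairing of $e$ with
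    \[
        6r + 8r' + 2z - 5u - 2v - 16w = (2r-u-2v+2z) + 4(2r'-u-4w+r) = 0.
    \]

    Thus $R(a,a,c,d,e)$ is skew in $c,d$.  By reflection invariance it is symmetric in $c,e$.  These two transpositions are conjugate in $\fS_3$, so $R(a,a,c,d,e)=0$.  The lemma now follows from rotation invariance.
\end{proof}

Call an operator $D$ a \emph{derivation} if it is skew and $[D,L_x] = L_{Dx}$.  Commutators of derivations are derivations.  To \emph{insert $D$ at $(a,b)$} in a formula $f(a,b)$ means to form $\sum_i f(D\ve_i,\ve_i)$.  Since $D$ is skew, the result changes sign when $a$ and $b$ are exchanged in $f$.

\begin{lem} \label{der}
    The operator $D_{a,b}$ is a derivation.  For any derivation $D$, we have
    \begin{equation} \label{eighteen}
        \tr(DD_{x,y}) = 18\ip{Dx,y},
    \end{equation}
    and inserting $D$ at $(a,b)$ in $E_{a,b}$, $L_aL_b$, and $D_{a,b}$ gives $D$, $7D$, and $18D$, respectively.
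\end{lem}

\begin{proof}
    Clearly $D_{a,b}$ is skew.  By \eqref{La2}, we have $[L_x,L_{x^2}] = 2(E_{x^2,x} - E_{x,x^2})$.  Hence
    \[
        \ip{[L_a,L_b]x,x^2} = \ip{b,[L_x,L_{x^2}]a} = 2\ip{a,x}\ip{b,x^2} - 2\ip{b,x}\ip{a,x^2}.
    \]
    This says that $\ip{D_{a,b}x,x^2}=0$, and polarizing in $x$ gives the derivation property.

    For a derivation $D$, transposition gives $\tr(L_xDL_y) = -\tr(DL_xL_y)$.  Therefore
    \[
        2\tr(DL_xL_y) = \tr([D,L_x]L_y) = \tr(L_{Dx}L_y) = 14\ip{Dx,y}.
    \]
    Since $\tr(DE_{x,y}) = \ip{Dx,y}$, we obtain \eqref{eighteen}, with $18 = 7+7+2+2$.  Finally, $\sum_i E_{D\ve_i,\ve_i} = D$ and $\sum_i \ip{L_{D\ve_i}L_{\ve_i}x,y} = \tr(L_xL_yD) = 7\ip{Dx,y}$.  The last claim follows from these two.
\end{proof}

Let $\Alt$ denote the antisymmetrizer in $a,b,c,d,e$.

\begin{prop} \label{pentagon}
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item We have $4R = \Alt \tr(D_{a,b}D_{c,d}L_e)$.
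        \item Inserting derivations $D$ at $(a,b)$ and $D'$ at $(c,d)$ in $R$ gives $81\tr(DD'L_e)$.
    \end{enumerate}
\end{prop}

\begin{proof}
    (a) Every term on the right of \eqref{pent} is symmetric in some pair of letters, and so is killed by $\Alt$.  By Lemma~\ref{alternating} and \eqref{LaLb},
    \[
        4R = 4\Alt\tr(L_aL_bL_cL_dL_e) = \Alt \tr\big( (D_{a,b}-4E_{a,b})(D_{c,d}-4E_{c,d})L_e \big).
    \]
    A term containing $E_{a,b}$ is symmetric in $a,e$, and a term containing $E_{c,d}$ is symmetric in $d,e$.  So these terms vanish as well.

    (b) Put $\tau = \tr(DD'L_e)$.  By Lemma~\ref{der}, the pentagon gives $49\tau$.  Terms symmetric in $a,b$ or in $c,d$ give zero.  The terms remaining in the first two cyclic sums are
    \begin{gather*}
        \ip{bc,d(ea)} = \tr(E_{a,b}L_cL_dL_e), \qquad
        \ip{de,a(bc)} = \tr(L_aL_bE_{c,d}L_e), \\
        \ip{b,c}\ip{de,a} = \tr(E_{a,b}E_{c,d}L_e),
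    \end{gather*}
    which give $7\tau$, $7\tau$, and $\tau$.  Three terms remain in the third sum.  They arise from $\ip{b,c}\ip{de,a}$ by exchanging $a$ with $b$, or $c$ with $d$, or both, so they give $-\tau$, $-\tau$, and $\tau$.  The total is $(49 + 28 + \frac74 + \frac94)\tau = 81\tau$.
\end{proof}

\section{The Casimir morphism} \label{sec:casimir}

We now work in $\Kar(\Fcat)$, where Proposition~\ref{pentagon}(b) gives
\begin{equation} \label{vanish}
    \tr(DD'L_e) = 0 \quad \text{for derivations } D, D'.
\end{equation}
Identify elements of $\go \otimes \go$ with operators via $a \otimes b \mapsto E_{a,b}$.  By Lemma~\ref{der}, the endomorphism
\[
    p \colon a \otimes b \mapsto \tfrac1{18} D_{a,b}
\]
of $\go \otimes \go$ takes values in derivations and fixes every derivation.  So it is an idempotent (it is the $e_1$ of \cite[\S6]{GSZ}).  Let $\ad = (\go \otimes \go, p)$.  A letter naming a $\ad$-strand is then a derivation.

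Define a symmetric morphism $\one \to \ad \otimes \ad$ by $\sum_k \xi_k \otimes \xi_k = \frac1{54} \sum_{i,j} D_{\ve_i,\ve_j} \otimes D_{\ve_j,\ve_i}$.  Lemma~\ref{der} gives
\begin{equation} \label{dual}
    \sum_k \tr(D\xi_k)\,\xi_k = 6D, \qquad \sum_k \ip{\xi_k x,y}\,\xi_k = \tfrac13 D_{x,y}.
\end{equation}
In particular, $\ad$ is self-dual under the trace form.

Let $\ad$ act on each $\go^{\otimes n}$ by the Leibniz rule.  By the definition of a derivation, this action commutes with the generating morphisms, and hence with all morphisms.  It therefore extends to a natural action on all objects of $\Kar(\Fcat)$.  On $\go \otimes \go$, and so on $\ad$, it is the commutator of operators.  For objects $X$ and $Y$, define
\[
    C_X = \sum_k \xi_k\xi_k \in \End(X), \qquad \Omega_{X,Y} = \sum_k \xi_k \otimes \xi_k \in \End(X \otimes Y).
\]
Then $C_\one = 0$, and
\begin{equation} \label{natural}
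    C_Y f = f C_X \quad \text{for } f \colon X \to Y, \qquad
    C_{X \otimes Y} = C_X \otimes 1 + 1 \otimes C_Y + 2\Omega_{X,Y}.
\end{equation}

A \emph{word} is a tensor product of $m \ge 0$ copies of $\go$ and $n \ge 0$ copies of $\ad$, and its \emph{degree} is $3m+5n$.  For endomorphisms of a word $X$, write $f \equiv g$ if $f-g$ is a finite sum of morphisms that factor through words of smaller degree than $X$.  This congruence is compatible with composition, with permuting factors, and with tensoring by a word.

\begin{lem} \label{pairs}
    Let $s$ be the symmetry of $\go \otimes \go$.  We have $C_\go = 12$, $C_\ad = 18$, and
    \[
        \Omega_{\go,\go} \equiv \tfrac12(1+s), \qquad \Omega_{\ad,\go} \equiv 1, \qquad \Omega_{\ad,\ad} \equiv 2.
    \]
\end{lem}

\begin{proof}
    By \eqref{dual}, we have $C_\go x = \frac13 \sum_i D_{x,\ve_i}\ve_i = \frac13(0 - 14 + 52 - 2)x = 12x$.

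    Next, the definition of $D_{x,y}$ and \eqref{CH} give
    \[
        2D_{x,y}z = D_{x,z}y + 3\big( \ip{x,y}z + \ip{y,z}x - y(xz) - \ip{x,z}y \big).
    \]
    By \eqref{dual}, we have $\Omega_{\go,\go}(x \otimes z) = \frac13 \sum_i \ve_i \otimes D_{x,\ve_i}z$.  Thus
    \[
        \Omega_{\go,\go}(x \otimes z) = \tfrac12(x \otimes z + z \otimes x) - 3p(x \otimes z)
        - \tfrac12 \sum_i \ve_i \otimes \ve_i(xz) - \tfrac12 \ip{x,z} \sum_i \ve_i \otimes \ve_i.
    \]
    The last three terms factor through $\ad$, $\go$, and $\one$, which have degree less than $6$.  This proves the first congruence.  On the summand $\ad$, which is skew, only the term $-3p$ survives.  So $C_\ad = 12+12-6 = 18$.

    For the second congruence, pair $\Omega_{\ad,\go}(D \otimes v)$ with $D' \otimes w$.  By \eqref{dual}, the result is
    \[
        \sum_k \tr([\xi_k,D]D')\ip{\xi_kv,w} = 6\ip{[D,D']v,w}.
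    \]
    Transposition and \eqref{eighteen} give $\tr(D'DD_{v,w}) = \frac12\tr([D',D]D_{v,w}) = -9\ip{[D,D']v,w}$.  Now multiply the expression \eqref{LaLb} for $2L_vL_w$ by $D'D$ and take the trace.  The last term vanishes by \eqref{vanish}, leaving
    \[
        2\tr(D'DL_vL_w) = -9\ip{[D,D']v,w} + \tr(DD')\ip{v,w} - \ip{D'Dv,w} + 3\ip{DD'v,w}.
    \]
    Rearranging, we have
    \[
        6\ip{[D,D']v,w} = \tr(DD')\ip{v,w} - 2\ip{Dv,D'w} - 2\tr\big( (L_wD')(DL_v) \big).
    \]
    The first term on the right corresponds to the identity of $\ad \otimes \go$.  The other two depend on $D \otimes v$ only through $Dv$ and $DL_v$.  So they correspond to morphisms factoring through $\go$ and $\go \otimes \go$, which have degree less than $8$.

    Finally, $\Omega_{\ad,\ad}$ is the restriction to a summand of $\Omega_{\ad,\go \otimes \go}$, which is a sum of two copies of $\Omega_{\ad,\go}$.  By the previous paragraph, each copy is the identity plus morphisms factoring through $\go^{\otimes 2}$ and $\go^{\otimes 3}$.  These have degree less than $10$.
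\end{proof}

\begin{prop} \label{key}
    Let $X \ne \one$ be a word, with $m$ factors equal to $\go$.  Then
    \begin{equation} \label{straighten}
        C_X = c_X + \sum_j g_jh_j, \qquad X \xrightarrow{h_j} Y_j \xrightarrow{g_j} X,
    \end{equation}
    where the $Y_j$ are finitely many words of smaller degree, and $c_X$ is the action of an invertible element of $\C\fS_m$ on the factors $\go$.
\end{prop}

\begin{proof}
    Let $n$ be the number of factors $\ad$.  By \eqref{natural} and Lemma~\ref{pairs}, $C_X$ is congruent to the action of
    \[
        12m + 18n + 2mn + 2n(n-1) + \sum_{1 \le i < j \le m} \big( 1 + (i\ j) \big) \in \C\fS_m.
    \]
    In the regular representation, each $1 + (i\ j)$ is positive semidefinite.  The scalar in front is positive, so this element is invertible.
\end{proof}

\begin{cor} \label{algebraic}
    For every word $X$, the morphism $C_X$ is annihilated by a nonzero polynomial.
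\end{cor}

\begin{proof}
    We use induction on the degree, starting from $C_\one=0$.  Since $\C\fS_m$ is finite dimensional, there is a nonzero polynomial $q$ with $q(c_X)=0$.  Then $q(C_X) \equiv 0$, so $q(C_X)$ is a finite sum of morphisms factoring through words $Y$ of smaller degree.  Choose a nonzero polynomial $r$ annihilating all of these $C_Y$.  By \eqref{natural}, we have $r(C_X)q(C_X)=0$.
\end{proof}

\section{The Albert algebra and the functor} \label{sec:functor}

Let $A$ be the complex Albert algebra, consisting of the $3 \times 3$ self-adjoint matrices over the complexified octonions, with product $a \circ b$ equal to half the anticommutator.  Let $t \colon A \to \C$ be the matrix trace, and let $V = \ker t$.  We need the following classical facts; see \cite{CS50}, \cite[Ch.~16]{Ada96}, and \cite[Chs.~5, 7]{SV00}.
\begin{itemize}
    \item The form $t(a \circ b)$ is nondegenerate, and $t((a \circ b) \circ c)$ is symmetric in $a,b,c$.
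    \item For $a \in V$, we have $a \circ (a \circ a) - \frac12 t(a \circ a)a \in \C1_A$.  This is the Cayley--Hamilton identity.
    \item The derivation algebra $\fg$ of $A$ is simple of type $F_4$, and $V$ is its simple module of dimension $26$.
\end{itemize}
Number the simple roots $\alpha_1,\dotsc,\alpha_4$ along the Dynkin diagram, with $\alpha_1,\alpha_2$ long.  Write $\mathsf{e}_i, \mathsf{f}_i$ for the Chevalley generators, $\omega_i$ for the fundamental weights, and $V_\lambda$ for the simple module of highest weight $\lambda$.  Then $\fg = V_{\omega_1}$ and $V = V_{\omega_4}$, and the nonzero weights of $V$ are the short roots.

\begin{lem} \label{nomap}
    We have $\Hom_\fg(\fg \otimes \fg, V) = 0$.
\end{lem}

\begin{proof}
    Let $x_+$ and $x_-$ be highest and lowest weight vectors of $\fg$, so that $x_+ \otimes x_-$ generates the module $\fg \otimes \fg$.  Its image $v$ under a homomorphism to $V$ has weight zero.  For $i \ne 1$, the root $\alpha_i$ is orthogonal to $\omega_1$, so $\mathsf{e}_i$ kills $x_+$ and $x_-$, and hence $v$.  Also $\mathsf{e}_1v=0$, since $\alpha_1$ is not a weight of $V$.  As $V$ has no highest weight vector of weight zero, $v=0$.
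\end{proof}

\begin{theo} \label{exists}
    There is a unique monoidal functor $\Phi \colon \Fcat \to \fg\md$ that sends $\go$ to $V$, the symmetry to the flip, the cap to the form $t(a \circ b)$, the cup to the tensor dual to this form, and the trivalent vertex to $a \otimes b \mapsto a \circ b - \frac13 t(a \circ b)1_A$.
\end{theo}

\begin{proof}
    These maps are $\fg$-equivariant, and uniqueness is clear.  In the notation of Section~\ref{sec:defin}, they are determined by
    \begin{equation} \label{jordan}
        a \circ b = ab + 2\ip{a,b}1_A, \qquad a,b \in V.
    \end{equation}
    The form $\ip{ab,c} = \frac16 t((a \circ b) \circ c)$ is symmetric.  By \eqref{jordan}, the Cayley--Hamilton identity becomes $aa^2 = \ip{a,a}a$, whose polarization is \eqref{CH}.  The linear form $\tr L_a$ is $\fg$-invariant, so it is zero.  Taking the trace of \eqref{La2} gives $2\tr(L_a^2) = (26+2)\ip{a,a}$.  Thus $\Phi$ is defined on $\Hcat$, and \eqref{sq} holds by Lemma~\ref{square}.

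    By \eqref{jordan}, the derivations of $V$ in the sense of Section~\ref{sec:loops} are exactly the restrictions of derivations of $A$.  In particular, $D_{a,b} \in \fg$.  By Lemma~\ref{nomap}, the invariant form $\tr(DD'L_e)$ on $\fg \otimes \fg \otimes V$ is zero.  Hence \eqref{pent} holds by Proposition~\ref{pentagon}(a).
\end{proof}

We also write $\Phi$ for the induced functor $\Kar(\Fcat) \to \fg\md$.  Since $\Phi(p)$ projects onto the derivations, we have $\Phi(\ad) = \fg$.  By \eqref{dual}, $\Phi(C_X)$ is the Casimir operator on $\Phi(X)$ for the invariant form $\frac16\tr(DD')$ on $\fg$.

\begin{theo} \label{full}
    The functor $\Phi$ is full, both on $\Fcat$ and on $\Kar(\Fcat)$.  In particular, the algebra homomorphisms $\End_\Fcat(\go^{\otimes k}) \to \End_\fg(V^{\otimes k})$ are surjective.
\end{theo}

\begin{proof}
    Fullness passes to direct sums and summands, and $\go$ is self-dual.  So it suffices to show, for each word $X$, that every invariant vector $v \in \Phi(X)$ is the image of a morphism $\one \to X$.  This is clear for $X = \one$.  Otherwise we use \eqref{straighten}.  The vectors $\Phi(h_j)v$ are invariant, so by induction on the degree they are the images of morphisms $f_j \colon \one \to Y_j$.  The Casimir operator kills $v$, and therefore
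    \[
        v = \Phi\Big( -c_X^{-1} \sum_j g_jf_j \Big). \qedhere
    \]
\end{proof}

\section{Simple modules}

It remains to find an object of $\Kar(\Fcat)$ lying over each simple module.  Say that a module has \emph{top weight} $\lambda$ if $\lambda$ has multiplicity one and all other weights are smaller in the dominance order.  Top weights add under tensor products.

\begin{theo} \label{onto}
    The functor $\Phi \colon \Kar(\Fcat) \to \fg\md$ is essentially surjective.
\end{theo}

\begin{proof}
    Let $v$ be a highest weight vector of $V$.  We have $\mathsf{f}_iv=0$ for $i \ne 4$, and $\mathsf{f}_i\mathsf{f}_4v = 0$ for $i \ne 3$.  So $v$, $\mathsf{f}_4v$, and $\mathsf{f}_3\mathsf{f}_4v$ span the weight spaces of weights $\omega_4$, $\omega_3-\omega_4$, and $\omega_2-\omega_3$, and all other weights of $V$ are smaller than these.  It follows that $\fg$, $\Lambda^3V$, $\Lambda^2V$, and $V$ have top weights $\omega_1$, $\omega_2$, $\omega_3$, and $\omega_4$.

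    Given a dominant weight $\lambda = \sum_i \lambda_i\omega_i$, use antisymmetrizers to form the object
    \[
        X = \ad^{\otimes \lambda_1} \otimes (\Lambda^3\go)^{\otimes \lambda_2} \otimes (\Lambda^2\go)^{\otimes \lambda_3} \otimes \go^{\otimes \lambda_4}.
    \]
    Then $\Phi(X)$ has top weight $\lambda$, so it is the direct sum of one copy of $V_\lambda$ and modules $V_\mu$ with $\mu < \lambda$.  Up to a fixed nonzero factor, the Casimir operator acts on $V_\mu$ by $(\mu,\mu+2\rho)$, where $\rho$ is half the sum of the positive roots.  For dominant $\mu < \lambda$, we have
    \[
        (\lambda,\lambda+2\rho) - (\mu,\mu+2\rho) = (\lambda-\mu,\lambda+\mu+2\rho) > 0.
    \]
    Hence $V_\lambda$ is the whole generalized eigenspace of $\Phi(C_X)$ for some eigenvalue $\gamma$.

    Since $X$ is a summand of a word, Corollary~\ref{algebraic} shows that the algebra $\C[C_X]$ is finite dimensional.  Let $e_\gamma$ be the idempotent of this algebra belonging to the root $\gamma$ of the minimal polynomial of $C_X$.  Then $\Phi(X,e_\gamma) \cong V_\lambda$.  The theorem follows by complete reducibility.
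\end{proof}

Taking $\lambda = \omega_2$ gives the idempotent endomorphism of $\go^{\otimes 3}$ anticipated in \cite[\S6]{GSZ}.

\begin{rem}
    We do not settle the conjecture \cite[Conj.~5.7]{GSZ} that $\Phi$ is faithful, but \eqref{straighten} reduces it to closed diagrams.  For a word $X \ne \one$ and $f \colon \one \to X$, we have $C_Xf = fC_\one = 0$, so $f = -c_X^{-1}\sum_j g_j(h_jf)$.  By induction on the degree, $\Phi$ is faithful if and only if $\End_\Fcat(\one) = \C$.
\end{rem}

\end{document}
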